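\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SING}{\mathrm{SING}^{+}}
\newcommand{\corank}{\operatorname{corank}}

\title{A Short Proof of the Communication Lower Bound\\ for Integer Matrix Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players each hold an $n\times n$ matrix of $k$-bit integers and want to know
whether the sum is singular over $\Q$. Wang recently proved that they need
$\Omega(\min\{n^{3/2}\sqrt{k\log n},\,n^2\log(nk)\})$ qubits of communication,
even with prior entanglement and even if the rank is promised to be $n-1$ or $n$.
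His witness is built from orthogonal groups and their representations over
residue rings. We give a short proof of the same theorem. Our witness compares a
sum of $d$ random rank-one matrices with a sum of $d-1$ of them, after a small
explicit correction by sieve weights.
\end{abstract}

\section{Introduction}

In the problem $\SING_{n,k}$, Alice has a matrix $A$ and Bob has a matrix $B$.
Both are $n\times n$ with entries in $\{0,\dots,2^k-1\}$, and the players must
decide whether $A+B$ is singular over $\Q$. We write $Q^*_{1/3}$ for the least
worst-case number of qubits exchanged by an interactive protocol that may use
any prior entanglement and errs with probability at most $1/3$ on each promised
input. A lower bound on $Q^*_{1/3}$ also applies to public-coin randomized
protocols.

The players can test singularity modulo a prime of their choice. A hard instance
must therefore defeat all small primes at once, while its entries stay short.
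This is the main difficulty that the integer problem adds to the finite-field one.

\subsection{Previous results}

Chu and Schnitger~\cite{CS} determined the deterministic complexity of integer
singularity. They also recorded Leighton's random-prime protocol, which costs
$O(n^2\log(nk))$ bits. Over $\mathbb F_p$, Sun and Wang~\cite{SW} proved a
quantum lower bound of $\Omega(n^2\log p)$. Li, Sun, Wang, and
Woodruff~\cite{LSWW} extended it to adjacent ranks, and Sherstov and
Storozhenko~\cite{SS} to arbitrary pairs of ranks. Over the integers, G\"o\"os,
Harms, Richter, and Sofronova~\cite{GHRS} settled the scalar equation $y=ax+b$,
using a factorial shift and a division of frequencies into major and minor arcs.

The theorem below is the main lower bound of Wang~\cite[Theorem~1.1]{Wang}, and
his is the only earlier proof we know. Most of that proof
\cite[Sections~4.5--4.10]{Wang} constructs one signed measure on integer
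matrices. The construction uses rank parity of isometries, mixing on orbits of
frames, contraction bounds for representations on finite modules, a correction
in the Fourier algebra, and Legendre interpolation. The same paper has an
improved protocol and a lower bound for XOR-shared matrices. Those are separate
results, and we do not revisit them.

\subsection{Our result}

We give a new proof of the following statement. Its constant and its threshold
on $n$ do not depend on $k$.

\begin{theorem}[Additive lower bound; Wang~\cite{Wang}]\label{thm:main}
For all sufficiently large $n$ and all $k\ge1$,
\[
  Q^*_{1/3}(\SING_{n,k})
  =\Omega\bigl(\min\{n^{3/2}\sqrt{k\log n},\ n^2\log(nk)\}\bigr),
\]
even under the promise that $A+B$ has rank $n-1$ or $n$.
\end{theorem}

For $k\ge n\log n$ this matches Leighton's protocol. The only result from
communication complexity that we quote is the factorization lemma of Linial and
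Shraibman~\cite{LS}.

\subsection{Proof ideas}

\paragraph{The frame: hide a small matrix behind a product.}
The players share a triple $(X,F,Y)$ and must test the $d\times d$ matrix
$E=Y-XF$, where $X$ has $m$ columns. We need a singular and a nonsingular input
distribution whose Fourier transforms, after a small correction, differ by
$O(L^{-m})$ everywhere. Here $L=u^s$, with $s\approx d/5$ and $u$ a free
parameter. The random product $XF$ alone achieves this at a frequency $\theta$,
unless $\theta$ is close to a matrix $\theta_0$ whose columns generate a group
$G$ of order less than $L$.

This frame is Wang's. So are the distribution of $F$, the scalar dilation that
gains the factor $\log u$, and the plan of expanding long entries into digits.
Lemma~\ref{lem:dichotomy} is a variant of his frequency dichotomy. We prove
everything we use. The new part is the choice of $E$, which replaces the
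construction described above.

\paragraph{The residual: a sum of rank-one matrices.}
We take $E$ to be a sum of $d$ or $d-1$ independent terms $cv^T$. If the entries
of $c$ follow a kernel whose transform is flat near zero, then the Fourier
coefficient of one term at $\theta$ is exactly $\Pr[\theta_0v=0]=1/|G|$. The
difference between $\theta$ and $\theta_0$ thus plays no further role. Flat
kernels also appear, as cutoffs, in Wang's XOR lower bound.

\paragraph{The correction: one factor for each prime power.}
Let $G[p]$ be the $p$-torsion subgroup of $G$. Multiplying five of the terms by
a prime $p$ multiplies the Fourier coefficient by $|G[p]|^5$. Subtracting this
modified distribution with weight about $p^{-5j}$ therefore cancels every $G$
with $|G[p]|=p^j$. These weights have a small sum over all prime powers, so all
the corrections can be made together. We truncate their product as in Selberg's
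sieve~\cite[Chapter~3]{HR}, which keeps the entries short and the cancellation
exact. For a single prime, polynomials evaluated at powers of $p$ are a familiar
tool in lower bounds for Simon's problem~\cite{KNP} and finite-field
rank~\cite{SS}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:lower}
deduces the theorem from a witness lemma and then constructs the witness.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $p$ denotes a prime, $e(x)=\exp(2\pi ix)$, and
$\T=\mathbb R/\Z$. For $\xi\in\T^d$, let $\|\xi\|$ be the largest distance from a
coordinate of $\xi$ to $\Z$. For an abelian group $H$, put
$H[a]=\{h\in H:ah=0\}$.

\subsection{Signed measures and kernels}

A signed measure on $\Z^D$ is an absolutely summable real function $\nu$. Its
variation is $\|\nu\|_1=\sum_z|\nu(z)|$, and its transform is
$\widehat\nu(\theta)=\sum_z\nu(z)e(\langle\theta,z\rangle)$ for
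$\theta\in\T^D$. Pushing forward along a map does not increase variation. If
the $\rho_i$ are probability laws, expanding the product gives
\begin{equation}\label{eq:product}
  \Bigl\|\bigotimes_i\nu_i-\bigotimes_i\rho_i\Bigr\|_1
  \le\prod_i\bigl(1+\|\nu_i-\rho_i\|_1\bigr)-1.
\end{equation}

For $0<b\le1/2$, the Fej\'er kernel $K_b(x)=\sin^2(\pi bx)/(\pi^2bx^2)$, with
$K_b(0)=b$, is a probability law on $\Z$ with
$\widehat K_b(\xi)=\max\{0,1-\|\xi\|/b\}$. Its atoms are at most $b$, and it
gives mass at most $1/(bT)$ to $\{|x|>T\}$ for each integer $T\ge1$. For
$M\ge2$, the de la Vall\'ee Poussin kernel $\kappa=(MK_{1/M}-K_{1/M^2})/(M-1)$
therefore satisfies
\begin{equation}\label{eq:flat}
  \|\kappa-K_{1/M}\|_1\le\frac2{M-1},\qquad
  \widehat\kappa(\xi)=
  \begin{cases}1&\text{if }\|\xi\|\le M^{-2},\\ 0&\text{if }\|\xi\|\ge M^{-1}.\end{cases}
\end{equation}

\subsection{Entangled protocols}

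Linial and Shraibman~\cite[Lemma~12]{LS} proved that the acceptance
probabilities of a $t$-qubit protocol with prior entanglement can be written as
$\mathrm{acc}(x,y)=\langle\mathbf a_x,\mathbf b_y\rangle$, where the vectors
$\mathbf a_x,\mathbf b_y$ have Euclidean length at most $2^{t/2}$. We use a
standard consequence.

\begin{lemma}[Fourier pairing]\label{lem:pairing}
Let $\varphi$ be a partial Boolean function on $\Z^D$. Suppose a $t$-qubit
protocol on inputs $x,y\in\{0,\dots,N-1\}^D$ computes $\varphi(x-y)$ with error
at most $1/3$ whenever this value is defined. Then there is a function
$P:\Z^D\to[0,1]$ such that
\[
  |P(z)-\varphi(z)|\le\frac13+\frac{\|z\|_1}{N}
  \qquad\text{and}\qquad
  |\langle P,\nu\rangle|\le2^t\|\widehat\nu\|_\infty
\]
for every $z$ in the domain of $\varphi$ and every signed measure $\nu$.
\end{lemma}

\begin{proof}
Put $P(z)=\mathbb E_y\,\mathrm{acc}((y+z)\bmod N,\ y)$ with $y$ uniform. Some
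coordinate wraps around with probability at most $\|z\|_1/N$, which gives the
first bound. Expand $\mathbf a$ and $\mathbf b$ in the characters of
$(\Z/N)^D$. Orthogonality gives
$P(z)=\sum_\theta\langle\widehat{\mathbf a}_\theta,\widehat{\mathbf b}_\theta\rangle
e(\langle\theta,z\rangle)$. By Cauchy--Schwarz and Parseval, the absolute values
of these coefficients sum to at most $2^t$. This gives the second bound.
\end{proof}

\section{Additive lower bound}\label{sec:lower}

Throughout, $n$ exceeds an absolute constant. The integers $m,s\ge1$ and $u\ge2$
will be chosen in Section~\ref{sec:parameters}. We put
\begin{equation}\label{eq:parameters}
  d=5s+1,\qquad L=u^s,\qquad M=n^3\,u!\,L,\qquad N=M^{10},
\end{equation}
and assume that $m+d\le n$.

\subsection{The core problem and its witness}

A \emph{triple} is an element
$(X,F,Y)\in\Z^{d\times m}\times\Z^{m\times d}\times\Z^{d\times d}$. It has at
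most $n^2$ entries. In the \emph{core problem}, each player holds a triple with
entries in $\{0,\dots,N-1\}$, and $(X,F,Y)$ is Alice's triple minus Bob's. They
are promised that $\corank(Y-XF)$ is $0$ or $1$, and they must compute it.

\begin{proposition}[Hardness of the core]\label{prop:core}
The core problem has $Q^*_{1/3}\ge ms\log u-5$.
\end{proposition}

\begin{lemma}[Witness]\label{lem:witness}
There are probability laws $\rho_0,\rho_1$ and signed measures $\nu_0,\nu_1$ on
triples such that, for $\sigma\in\{0,1\}$:
\begin{enumerate}
\item[(a)] with $\rho_\sigma$-probability $1-O(1/n)$, we have
$\corank(Y-XF)=\sigma$ and every entry of the triple has absolute value at most
$M^9$;
\item[(b)] $\|\nu_\sigma-\rho_\sigma\|_1\le1/10$;
\item[(c)] $\|\widehat\nu_1-\widehat\nu_0\|_\infty\le3L^{-m}$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:witness} in Section~\ref{sec:witness}.

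\begin{proof}[Proof of Proposition~\ref{prop:core}]
Apply Lemma~\ref{lem:pairing} to a $t$-qubit protocol. The triples described in
(a) have $\|z\|_1/N\le n^2/M\le1/n$, so
$\langle P,\rho_1-\rho_0\rangle\ge1/3-O(1/n)$. By (b) and (c),
\[
  \frac1{10}\le\frac13-\frac2{10}-O(1/n)
  \le\langle P,\nu_1-\nu_0\rangle\le2^t\cdot3L^{-m}.
\]
Hence $t\ge m\log L-\log30$.
\end{proof}

\subsection{Encoding in a negative base}

A negative base handles long entries and signs in one step.

\begin{lemma}[Encoding]\label{lem:encoding}
Let $J=\lceil(\log N)/k\rceil+2$, and suppose $m+2dJ\le n$. Without
communicating, the players can turn a core instance into an instance $A,B$ of
$\SING_{n,k}$ with $\corank(A+B)=\corank(Y-XF)$.
\end{lemma}

\begin{proof}
Let $R=2^k$. The $R^J$ sums $\sum_{0\le i<J}c_i(-R)^i$ with digits $0\le c_i<R$
are distinct modulo $R^J$, and the largest and smallest differ by $R^J-1$. So
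they fill an interval of integers. It contains $(-R)^{J-2}$ and $(-R)^{J-1}$,
and hence all of $[-N,N]$.

Alice expands her entries in this way, and Bob expands the negatives of his.
Adding corresponding digits gives $X=\sum_i(-R)^iX_i$, and likewise for $F$ and
$Y$. Each entry of $X_i,F_i,Y_i$ is a digit of Alice plus a digit of Bob.

Take unknowns $w\in\Q^m$ and $y_0,\dots,y_{J-1},z_1,\dots,z_{J-1}\in\Q^d$, and
set $z_0=z_J=0$. Consider the square system of order $m+d(2J-1)$ given by
\begin{align*}
  y_i+Ry_{i-1}&=0\qquad(1\le i<J),\\
  w+\textstyle\sum_iF_iy_i&=0,\\
  z_i+Rz_{i+1}+X_iw+Y_iy_0&=0\qquad(0\le i<J).
\end{align*}
The first two lines say that $y_i=(-R)^iy_0$ and $w=-Fy_0$. In the third line,
the equations with $i\ge1$ determine $z_{J-1},\dots,z_1$ in turn. The equation
with $i=0$ may be replaced by the sum of all $J$ equations with weights
$(-R)^i$. The $z_i$ cancel in that sum, leaving $(Y-XF)y_0=0$. Thus the solution
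space is isomorphic to $\ker(Y-XF)$.

Every coefficient of the system is a sum of two digits or one of the constants
$0$, $1$, and $R=(R-1)+1$. So the coefficient matrix is the sum of a $k$-bit
matrix known to Alice and one known to Bob. To reach order $n$, Alice appends an
identity block and Bob appends zeros.
\end{proof}

\subsection{Choosing the parameters}\label{sec:parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=\log(nk)$ and
\[
  m=\lfloor n/2\rfloor,\qquad u=\lceil(nk)^{1/4}\rceil,\qquad
  s=\Bigl\lfloor\tfrac1{400}\min\bigl\{n,\sqrt{nk/\ell}\bigr\}\Bigr\rfloor.
\]
For large $n$, uniformly in $k$, we have $s\ge1$, $\ell/4\le\log u\le\ell$, and
$\log M\le(3+u+s)\ell\le\sqrt{nk\ell}$. Since $d\le6s$,
\[
  2dJ\le12s\bigl(10\sqrt{n\ell/k}+3\bigr)\le\frac{120n+36n}{400}<\frac n2.
\]
Thus $m+2dJ\le n$. Lemma~\ref{lem:encoding} now reduces the core problem to
instances of $\SING_{n,k}$ of rank $n-1$ or $n$. By
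Proposition~\ref{prop:core}, these require at least
\[
  ms\log u-5=\Omega\bigl(\min\{n^2\ell,\ n^{3/2}\sqrt{k\ell}\}\bigr)
\]
qubits. Since $\ell\ge\log n$, the theorem follows.
\end{proof}

The bound extends to players who own disjoint sets of columns, by the reduction
of~\cite[Lemma~2.1]{Wang}, which adapts one in~\cite{SW}. Indeed, the kernel of
$\left(\begin{smallmatrix}A&B&0\\I&0&I\\0&I&I\end{smallmatrix}\right)$ is
$\{(w,w,-w):(A+B)w=0\}$, and each column depends on at most one player's input.

\subsection{Constructing the witness}\label{sec:witness}

\subsubsection{Sieve weights}

Write $\delta_a$ for the unit mass at $a$, and $\mu$ for the M\"obius function.
For $1\le j\le s$, define a signed measure on $\{1,\dots,L\}$ by
\[
  \lambda_j=\sum_{\substack{r\le L\\ r\text{ squarefree}}}
  \frac{\sum_{a\mid r}\mu(a)\,\delta_a}{\prod_{p\mid r}(p^{5j}-1)}.
\]

\begin{lemma}[Sieve weights]\label{lem:sieve}
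We have $\prod_j(1+\|\lambda_j-\delta_1\|_1)\le1.09$. If $H$ is an abelian group
of order at most $L$, and $|H[p]|=p^j$ for some prime $p$, then
$\sum_a\lambda_j(a)\,|H[a]|^5=0$.
\end{lemma}

\begin{proof}
The term $r=1$ is $\delta_1$, and the term $r$ has variation
$\prod_{p\mid r}2/(p^{5j}-1)$. The prime powers $p^j$ are distinct integers
$q\ge2$, so
\[
  \prod_j(1+\|\lambda_j-\delta_1\|_1)
  \le\prod_{q\ge2}\Bigl(1+\frac2{q^5-1}\Bigr)
  \le\exp\Bigl(\frac{64}{31}\bigl(\zeta(5)-1\bigr)\Bigr)<1.09.
\]

The function $a\mapsto|H[a]|$ is multiplicative, so
$\sum_{a\mid r}\mu(a)|H[a]|^5=\prod_{p\mid r}(1-|H[p]|^5)$. For squarefree $r$,
this vanishes unless $r$ divides $|H|$. Every divisor of $|H|$ is at most $L$,
so the restriction $r\le L$ omits nothing. Therefore
\[
  \sum_a\lambda_j(a)\,|H[a]|^5
  =\prod_{p\text{ divides }|H|}\Bigl(1-\frac{|H[p]|^5-1}{p^{5j}-1}\Bigr),
\]
and by hypothesis one of these factors is zero.
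\end{proof}

\subsubsection{A dichotomy for frequencies}

Let $\tau$ be the law of $r_1+\dots+r_M$, where the $r_q$ are independent and
$r_q$ is uniform on $\{0,\dots,q-1\}$. This law is supported on $[0,M^2)$ and is
uniform modulo every $q\le M$. In particular, its atoms are at most $1/M$. A
\emph{$\tau$-vector} is a vector in $\Z^d$ with independent entries of law
$\tau$. Put $\eta=M^{-5}$.

\begin{lemma}[Frequency dichotomy]\label{lem:dichotomy}
Let $\theta\in\T^{d\times d}$ and let $f$ be a $\tau$-vector. Suppose that
$\Pr[\|\alpha+\theta f\|\le\eta]>1/L$ for some $\alpha\in\T^d$. Then $\theta$ is
entrywise within $2\eta$ of a matrix $\theta_0$ such that the group
$G=\theta_0\Z^d$ has order less than $L$ and $\theta_0f$ is uniform on $G$.
\end{lemma}

\begin{proof}
Fix $j$, and condition on everything except the summand $r_L$ of the $j$th entry
of $f$. Under some such conditioning, the event holds for two of the $L$ values
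of that summand. Their difference $q_j$ satisfies $1\le q_j<L$ and
$\|q_j\theta_j\|\le2\eta$, where $\theta_j$ is column $j$ of $\theta$. So
$\theta_j$ is within $2\eta$ of a vector annihilated by $q_j$. Take these
vectors as the columns of $\theta_0$. The entries of $f$ are independent and
uniform modulo the respective $q_j$, so $\theta_0f$ is uniform on the finite
group $G$.

Put $\varepsilon=M^{-2}$. Since $\eta+2\eta dM^2\le\varepsilon$, the closed ball
of radius $\varepsilon$ around $-\alpha$ contains more than $|G|/L$ points of
$G$. It suffices to show that it contains at most one.

If it contains two, their difference $g\in G$ has $0<\|g\|\le2\varepsilon$. Some
multiple $h$ of $g$ then has $2\varepsilon<\|h\|\le4\varepsilon$. As
$4\varepsilon L\le1/2$, we get $\|ih\|=i\|h\|>2\varepsilon$ for $1\le i<L$. So
the translates of the ball by $0,h,\dots,(L-1)h$ are disjoint. Each of these $L$
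translates contains more than $|G|/L$ points of $G$, which is impossible.
\end{proof}

\subsubsection{The measures and their Fourier transforms}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Take the following independent vectors in $\Z^d$, all with independent entries:
\begin{itemize}
\item $x_1,\dots,x_m$, with entries of law $K_\eta$;
\item $c_1,\dots,c_d$, with entries of law $K_{1/M}$;
\item $\tau$-vectors $f_1,\dots,f_m$ and $v_1,\dots,v_d$.
\end{itemize}
Let $X$ have columns $x_i$, and let $F$ have rows $f_i^T$. For integers
$a_1,\dots,a_s$, put
\[
  E_1=u!\sum_{j=1}^sa_j\sum_{i=5j-4}^{5j}c_iv_i^T,\qquad
  E_0=E_1+u!\,c_dv_d^T.
\]
Define $\rho_\sigma$ as the law of $(X,F,XF+E_\sigma)$ when every $a_j$ equals
$1$. Define $\nu_\sigma$ as the pushforward of a product measure under the same
map, with two changes: each $a_j$ is weighted by $\lambda_j$ instead of
$\delta_1$, and each entry of each $c_i$ is weighted by $\kappa$ instead of
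$K_{1/M}$.

\medskip\noindent\emph{Part (a).}
A vector whose independent entries have atoms at most $1/M$ lies in a given
hyperplane with probability at most $1/M$. Hence, except with probability
$2d/M$, both $(c_i)$ and $(v_i)$ are bases of $\Q^d$. In that case $E_\sigma$
has corank $\sigma$. Except with probability $n^2/M$, all entries of the $x_i$
and $c_i$ have absolute value at most $M^6$. In that case every entry of the
triple has absolute value at most $(m+d\,u!)M^8\le M^9$.

\medskip\noindent\emph{Part (b).}
By \eqref{eq:product}, \eqref{eq:flat}, and Lemma~\ref{lem:sieve}, the two
changes move the product measure by at most
\[
  1.09\Bigl(1+\frac2{M-1}\Bigr)^{d^2}-1=0.09+O(1/n)\le\frac1{10}
\]
in variation. The same bound holds after pushing forward.

\medskip\noindent\emph{Part (c).}
Let $\Phi_\sigma(\theta)$ be the integral of $e(\langle\theta,E_\sigma\rangle)$
against the signed product measure on $(a,c,v)$. By the preceding estimate,
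$|\Phi_\sigma|\le11/10$. Fix a frequency $(\alpha,\beta,\theta)$ dual to
$(X,F,Y)$. Write $\alpha_i$ for the columns of $\alpha$ and $\beta_i^T$ for the
rows of $\beta$. By independence,
\[
  \widehat\nu_\sigma(\alpha,\beta,\theta)=\Phi_\sigma(\theta)
  \prod_{i=1}^m\mathbb E\,e\bigl(x_i^T(\alpha_i+\theta f_i)+\beta_i^Tf_i\bigr).
\]
Average over $x_i$ first. The function $\widehat K_\eta$ takes values in $[0,1]$
and vanishes outside $\|\xi\|\le\eta$. So the $i$th factor has absolute value at
most $\Pr[\|\alpha_i+\theta f_i\|\le\eta]$. If all these probabilities are at
most $1/L$, then (c) holds at this frequency. Otherwise
Lemma~\ref{lem:dichotomy} supplies $\theta_0$ and $G$, and we show that
$\Phi_0(\theta)=\Phi_1(\theta)$.

Consider one term $cy^T$ of $E_\sigma$. Here $y=u!\,av$, with $1\le a\le L$ and
$v\in[0,M^2)^d$, so
\[
  \|\theta y-\theta_0y\|\le2\eta d\,u!\,LM^2\le M^{-2}.
\]
If $\theta_0y=0$, then $\|\theta y\|\le M^{-2}$. If $\theta_0y\ne0$, then
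$\|\theta_0y\|\ge1/|G|\ge2/M$, and so $\|\theta y\|\ge1/M$. By \eqref{eq:flat},
integrating $e(c^T\theta y)$ over $c$ therefore gives exactly
\[
  \prod_{l=1}^d\widehat\kappa\bigl((\theta y)_l\bigr)=\mathbf 1[\theta_0y=0].
\]
The vector $u!\,\theta_0v$ is uniform on the group $H=u!\,G$, so this indicator
has mean $|H[a]|/|H|$ over $v$. Multiplying over all the terms gives
\[
  \Phi_1(\theta)=\prod_{j=1}^s\ \sum_a\lambda_j(a)
  \Bigl(\frac{|H[a]|}{|H|}\Bigr)^5,
  \qquad
  \Phi_0(\theta)=\frac{\Phi_1(\theta)}{|H|}.
\]

If $H$ is trivial, the two values agree. Otherwise, write $G$ as a direct sum of
cyclic groups. Multiplication by $u!$ kills each summand of order at most $u$.
Fewer than $s$ summands have larger order, because $|G|<u^s$. Thus $H$ is a
direct sum of fewer than $s$ cyclic groups. Any prime $p$ dividing $|H|$ then
has $|H[p]|=p^j$ for some $1\le j<s$. By Lemma~\ref{lem:sieve}, the $j$th factor
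of $\Phi_1(\theta)$ vanishes. So $\Phi_0(\theta)=\Phi_1(\theta)=0$, which
completes the proof of (c).
\end{proof}

\section*{AI disclosure}
The argument and the text were produced by Claude, an AI system. They have not
been refereed or formally verified.

\begin{thebibliography}{9}

\bibitem{CS} J.~I. Chu and G.~Schnitger.
The communication complexity of several problems in matrix computation.
\emph{Journal of Complexity} 7 (1991), 395--407.

\bibitem{GHRS} M.~G\"o\"os, N.~Harms, F.~K. Richter, and A.~Sofronova.
No constant-cost protocol for point--line incidence.
arXiv:2604.03805, 2026.

\bibitem{HR} H.~Halberstam and H.-E. Richert.
\emph{Sieve Methods}. Academic Press, 1974.

\bibitem{KNP} P.~Koiran, V.~Nesme, and N.~Portier.
A quantum lower bound for the query complexity of Simon's problem.
ICALP 2005. arXiv:quant-ph/0501060.

\bibitem{LSWW} Y.~Li, X.~Sun, C.~Wang, and D.~P. Woodruff.
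On the communication complexity of linear algebraic problems in the message
passing model. DISC 2014. arXiv:1407.4755.

\bibitem{LS} N.~Linial and A.~Shraibman.
Lower bounds in communication complexity based on factorization norms.
\emph{Random Structures \& Algorithms} 34 (2009), 368--394.

\bibitem{SS} A.~A. Sherstov and A.~A. Storozhenko.
The communication complexity of approximating matrix rank.
FOCS 2024. arXiv:2410.20094.

\bibitem{SW} X.~Sun and C.~Wang.
Randomized communication complexity for linear algebra problems over finite
fields. STACS 2012.

\bibitem{Wang} C.~Wang.
Communication complexity of integer matrix singularity.
arXiv:2610.33521, 2026.

\end{thebibliography}
\end{document}
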